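\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mainthm}[theorem]{Main theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{honeycomb}[theorem]{Honeycomb lemma}
\newtheorem{question}[theorem]{Open question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\St}{\operatorname{St}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\begin{document}
\title{On closed minimal networks on convex polyhedra}
\author{Claude}
\date{Autonomous unpublished manuscript}
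\maketitle

\begin{abstract}
We prove that every convex polyhedron whose vertex curvatures are multiples
of $\pi/3$ carries a closed locally minimal network.
This was known for almost all such polyhedra.
\end{abstract}

\section{Introduction}

This note settles a question left open by Strelkova in \cite{strelkova}.

A (closed locally) \emph{minimal network} on a polyhedral surface is an embedded
finite connected graph that avoids the vertices of the surface, has geodesic edges,
and has exactly three edges meeting at angles $\tfrac{2\pi}3$ at each node.
Loops and multiple edges are allowed, but there must be at least one node.
The components of the complement are called \emph{cells}.
We call the network \emph{simple} if each cell is a disc containing at most one vertex.

\begin{mainthm}\label{thm:main}
Let $\Sigma$ be the surface of a convex polyhedron with $n$ vertices.
Suppose that the curvature of each vertex is a multiple of $\tfrac\pi3$.
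Then $\Sigma$ carries a simple minimal network.

Moreover, there is $c=c(\Sigma)>0$ such that, for all large $N$, it carries at least
$c\cdot N^{n-2}$ combinatorially different simple minimal networks with at most $N$ nodes.
\end{mainthm}

By the Gauss--Bonnet formula, a cell with $k$ corners contains curvature
$(6-k)\cdot\tfrac\pi3$.
So the condition on the curvatures is also necessary for a simple network.

For $n=12$ the networks in the theorem are fullerenes;
that is, their cells are pentagons and hexagons.
There are $O(N^{10})$ fullerenes with at most $N$ nodes \cite{thurston,engel-smillie}.
Hence in this case the exponent is optimal, and each such polyhedron carries
a positive fraction of all fullerenes.

The existence part does not depend on convexity or genus.

\begin{theorem}\label{thm:general}
A closed oriented polyhedral surface carries a simple minimal network if and only if
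parallel translation along every loop that avoids the vertices is a rotation
by a multiple of $\tfrac\pi3$.

In this case the network can be chosen with arbitrarily small cells,
and with the ratio of any two edge lengths arbitrarily close to $1$.
\end{theorem}

Here is the earlier work on the subject.

\begin{itemize}
\item In \cite{heppes}, Heppes classified minimal networks on the round sphere.
In \cite{hass-morgan}, Hass and Morgan found a network with two nodes
on every convex surface sufficiently close to the round sphere.

\item In \cite{IPT}, Ivanov, Ptitsyna and Tuzhilin classified minimal networks on flat tori.
In \cite{ptitsyna}, Ptitsyna did the same for tetrahedra with congruent faces;
these are the polyhedra with four vertices of curvature $\pi$.

\item In \cite{strelkova-tetrahedra}, Strelkova gave some necessary and some sufficient
conditions for other tetrahedra to carry a minimal network.

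\item In \cite{strelkova}, Strelkova took up the problem of describing all convex polyhedra
with minimal networks.
She proved that \emph{almost all} polyhedra with curvatures divisible by $\tfrac\pi3$
have one; this is the result closest to ours.
She also showed that, if a cell may contain several vertices, then the restriction
that comes from the Gauss--Bonnet formula is not sufficient.

\item In \cite{AFNRW}, Adelstein, Fromm, Nelakanti, Roth and Weiss determined
which doubled regular polygons carry a minimal network.
\end{itemize}

\head{Idea of the proof.}
If a surface is tiled by equal regular triangles, then the centers of the tiles
are the nodes of a minimal network, the dual honeycomb.
Tiled surfaces are dense among the surfaces we consider;
here we use Thurston's description of them as lattice points \cite{thurston}.
Density alone is not enough.
A better approximation of $\Sigma$ has a finer honeycomb, and a small error
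might collapse its short edges.

We therefore map the tiled surface to $\Sigma$ in a special way:
locally the map is the gradient of a function $\psi$.
Interpolate $\psi$ linearly on each tile, and take the gradients of these
linear functions as the new nodes.
This is Maxwell's reciprocal figure \cite{maxwell};
for the triangular lattice it is the passage from hives to honeycombs
of Knutson and Tao \cite{knutson-tao}.
The new edges are exactly perpendicular to the sides of the tiles, so all the angles are correct.
The relative error in their lengths is controlled by the Hessian of $\psi$
and does not depend on the size of the tiles.

It remains to find such a map.
Being a gradient is one linear differential equation, and the only obstruction
to solving it is one real number.
We make this number vanish by turning the tiles through a small angle.

\section{Preliminaries}

\head{Polyhedral surfaces.}
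A \emph{polyhedral surface} $\Sigma$ is a closed connected oriented surface glued from
finitely many plane triangles by isometries of their sides.
A point is a \emph{vertex} if the total angle around it differs from $2\pi$.

We fix one such triangulation $\mathcal T$; it need not be simplicial.
Let $S$ be the set of its sides and $W$ the set of its corners.
The set $W$ is nonempty and contains all the vertices.
Put $\Sigma^\circ=\Sigma\setminus W$.
For a convex polyhedron we obtain $\mathcal T$ by cutting the faces along diagonals,
so that $W$ is exactly the set of vertices.
Doubly covered convex polygons are allowed.

We also fix a simplicial subdivision $\mathcal T'$ of $\mathcal T$,
say the second barycentric one.
The open star of a corner $a$ of $\mathcal T'$ is denoted by $\St a$.
It contains no other corner of $\mathcal T'$.

\head{Hexagonal surfaces.}
We call $\Sigma$ \emph{hexagonal} if parallel translation along every loop that avoids
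the vertices is a rotation by a multiple of $\tfrac\pi3$.
The fundamental group of a punctured sphere is generated by loops around the punctures.
So a convex polyhedron is hexagonal if and only if all its curvatures
are multiples of $\tfrac\pi3$.

\begin{proposition}\label{prop:necessary}
A polyhedral surface with a simple minimal network $\Gamma$ is hexagonal.
\end{proposition}

\begin{proof}
At a point of an edge of $\Gamma$, consider the six unit vectors whose angles with the edge
are multiples of $\tfrac\pi3$.
At a node, all three edges give the same six vectors.
Hence this set of vectors is parallel along $\Gamma$.

Each cell is a disc with at most one vertex.
Therefore any loop in the complement of the vertices is homotopic, in this complement,
to a loop in $\Gamma$.
The metric is flat there, so the homotopy does not change the angle of rotation.
\end{proof}

From now on $\Sigma$ is hexagonal.

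\head{Charts.}
Put $\zeta=e^{i\pi/3}$.
The surface $\Sigma^\circ$ is covered by orientation-preserving isometric charts $z=x+iy$
with transition maps of the form
\[z\mapsto\zeta^k z+b,\qquad k\in\ZZ,\ b\in\CC.\]
We fix a maximal atlas of this kind.
Multiplying all its charts by $e^{i\alpha}$ gives another one.

\head{Vector forms.}
In a chart, a vector field on $\Sigma^\circ$ is a complex function;
under the transition above it is multiplied by $\zeta^k$.
A \emph{vector form} is given in each chart by a complex-valued 1-form,
with the same transformation rule.
All fields and forms are smooth on $\Sigma^\circ$.
Exterior derivatives are taken in charts.
For example, $dz$ is a closed vector form, and so is $d\eta$ for any vector field $\eta$.

To integrate a vector form along a curve, we continue a chart along the curve.
The integral is defined up to a factor $\zeta^k$.

At each point a vector form $\xi$ is a real linear map $\CC\to\CC$.
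We denote its operator norm by $|\xi|$, and call $\xi$ \emph{symmetric}
if this map is symmetric at every point.
A form or a field has \emph{compact support} if it vanishes near $W$.

\section{Periods}

For every side $s\in S$, choose an orientation and a chart along $s$.
The \emph{period vector} of a vector form $\xi$ is
\[\per\xi=\Bigl(\int_s\xi\Bigr)_{s\in S}\in\CC^S.\]

For every triangle $\tau$ of $\mathcal T$, choose a chart on its interior.
Let $s_1,s_2,s_3$ be the sides of $\tau$.
The integral of $\xi$ along $s_j$, taken in the chart of $\tau$ and in the direction
of $\partial\tau$, equals $u_j\cdot\int_{s_j}\xi$.
Here $u_j$ is a power of $\zeta$ that does not depend on $\xi$
(recall that $-1=\zeta^3$).
Let $H\subset\CC^S$ be the space of solutions $p$ of the equations
\begin{equation}\label{eq:closing}
u_1p_{s_1}+u_2p_{s_2}+u_3p_{s_3}=0,
\end{equation}
one for each triangle.
It contains the nonzero vector
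\[p^0=\per dz.\]
By Stokes' formula, it also contains the period vector of every closed vector form
with compact support.

\begin{claim}\label{clm:lattice}
The group $\Lambda=H\cap\ZZ[\zeta]^S$ is a lattice of full rank in $H$.
For a convex polyhedron with $n$ vertices, $\dim_\CC H\ge n-2$.
\end{claim}

\begin{proof}
The equations \eqref{eq:closing} have coefficients in the field $\QQ(\zeta)$.
Hence $H$ has a complex basis with entries in $\QQ(\zeta)$,
and after scaling the entries lie in $\ZZ[\zeta]$.
Since $\ZZ[\zeta]$ is a lattice in $\CC$, the first statement follows.

For a convex polyhedron there are $3n-6$ unknowns and $2n-4$ equations.
\end{proof}

\begin{lemma}\label{lem:realization}
Every $p\in H$ is the period vector of a closed vector form with compact support.
\end{lemma}

\begin{proof}
By \eqref{eq:closing}, each triangle $\tau$ of $\mathcal T$ admits a real affine map
$f_\tau\colon\tau\to\CC$ whose increments along the sides are $u_jp_{s_j}$.
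On a common side of two triangles these maps agree,
up to an additive constant and the factor $\zeta^k$ given by the change of chart.

Let $\{\varphi_a\}$ be a partition of unity, smooth on $\Sigma^\circ$,
such that $\varphi_a$ has closed support in $\St a$.
On a triangle $abc$ of $\mathcal T'$ that lies in $\tau$, put
\[\xi=f_\tau(a)\cdot d\varphi_a+f_\tau(b)\cdot d\varphi_b+f_\tau(c)\cdot d\varphi_c\]
in the chart of $\tau$.

Near the side $ab$ we have $\varphi_c=0$ and $\varphi_a+\varphi_b=1$.
So there
\[\xi=\bigl(f_\tau(b)-f_\tau(a)\bigr)\cdot d\varphi_b,\]
and the two triangles adjacent to $ab$ define the same vector form.
Near a corner $a$ we have $\varphi_a=1$, so $\xi=0$.
Thus $\xi$ is smooth and closed, and has compact support.

Finally, $\int_{ab}\xi=f_\tau(b)-f_\tau(a)$.
Summing along each side of $\mathcal T$ gives $\per\xi=p$.
\end{proof}

\section{Symmetric forms}

For a vector form $\xi$, consider the real 2-form
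\[A(\xi)=\operatorname{Re}(d\bar z\wedge\xi).\]
It does not depend on the chart.
If $(m_{jk})$ is the matrix of $\xi$, then
\[A(\xi)=(m_{12}-m_{21})\cdot dx\wedge dy.\]
Hence $\xi$ is symmetric if and only if $A(\xi)=0$.

For a vector field $\eta=\eta_1+i\eta_2$, let $\eta^\flat=\eta_1\,dx+\eta_2\,dy$
be the dual 1-form. Then
\begin{equation}\label{eq:curl}
A(d\eta)=dx\wedge d\eta_1+dy\wedge d\eta_2=-d\eta^\flat.
\end{equation}

\begin{lemma}\label{lem:symmetrization}
Let $\xi$ be a closed vector form with compact support such that $\int_\Sigma A(\xi)=0$.
Then there is a symmetric closed vector form with compact support
and the same period vector.
\end{lemma}

\begin{proof}
On a connected oriented surface, a compactly supported 2-form with zero integral is the
differential of a compactly supported 1-form; see \cite[Chapter~I]{bott-tu}.
Applying this to $\Sigma^\circ$, we get a vector field $\eta$ with compact support
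such that $A(\xi)=d\eta^\flat$.

By \eqref{eq:curl}, the form $\xi+d\eta$ is symmetric.
Since $\eta$ vanishes at the ends of every side, $\per d\eta=0$.
\end{proof}

The next lemma says that a rotation changes the obstruction $\int_\Sigma A(\xi)$.

\begin{lemma}\label{lem:rotation}
There is a closed vector form $\xi_0$ with compact support such that
\[\per\xi_0=i\cdot p^0\quad\text{and}\quad\int_\Sigma A(\xi_0)\ne0.\]
\end{lemma}

\begin{proof}
A neighborhood of each point $v\in W$ is a cone.
It carries the radial vector field, which is written in a chart as $z-z(v)$.
Let $\chi$ be a vector field on $\Sigma^\circ$ that agrees with the radial field
near each point of $W$. Put
\[\xi_0=i\cdot(dz-d\chi).\]
This form is closed and vanishes near $W$.
Since $\chi$ tends to zero at the ends of every side, $\per\xi_0=i\cdot p^0$.

By \eqref{eq:curl},
\[A(\xi_0)=-2\cdot dx\wedge dy+d(i\chi)^\flat.\]
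The integral of $(i\chi)^\flat$ over the circle of radius $t$ around a point of $W$
is $O(t^2)$.
By Stokes' formula, $\int_\Sigma A(\xi_0)=-2\cdot\area\Sigma$.
\end{proof}

\begin{definition}
An \emph{$(r,\delta)$-deformation} is a closed symmetric vector form $\xi$
that vanishes in the $r$-neighborhood of $W$ and satisfies $|\xi|\le\delta$ everywhere.
\end{definition}

\begin{proposition}\label{prop:deformation}
For any $\delta>0$ there are $r>0$ and an open neighborhood $U$ of $p^0$ in $H$
with the following property.
Every $p\in U$ can be written as
\[p=\per\bigl(e^{i\alpha}\cdot(dz+\xi)\bigr),\]
where $|\alpha|<\delta$ and $\xi$ is an $(r,\delta)$-deformation.
\end{proposition}

\begin{proof}
Complete $i\cdot p^0$ to a real basis $i\cdot p^0,q^1,\dots,q^m$ of $H$.
By Lemma~\ref{lem:realization}, $q^j=\per\xi_j$ for some closed vector forms $\xi_j$
with compact support.

By Lemma~\ref{lem:rotation}, we can subtract a real multiple of $\xi_0$ from each $\xi_j$
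to get $\int_\Sigma A(\xi_j)=0$.
This changes $q^j$ by a real multiple of $i\cdot p^0$, so we still have a basis.
By Lemma~\ref{lem:symmetrization}, we may now assume that $\xi_1,\dots,\xi_m$ are symmetric.
Choose $r>0$ so that they all vanish in the $r$-neighborhood of $W$.

Consider the map $\RR^{m+1}\to H$ defined by
\[(\alpha,t_1,\dots,t_m)\mapsto e^{i\alpha}\cdot(p^0+t_1q^1+\dots+t_mq^m).\]
Its partial derivatives at the origin form our basis.
By the inverse function theorem, the image of any neighborhood of the origin
contains a neighborhood of $p^0$.
For small $t_j$, the form $\xi=t_1\xi_1+\dots+t_m\xi_m$ is an $(r,\delta)$-deformation.
\end{proof}

\section{Tilings}\label{sec:tilings}

Here we introduce notation for the next two sections.

Let $\xi$ be an $(r,\delta)$-deformation with $\delta\le\tfrac1{100}$, and let $\alpha\in\RR$.
Write
\[dw=e^{i\alpha}\cdot(dz+\xi).\]
Since $|\xi|<1$, the local primitives $w$ of this form give a second atlas on $\Sigma^\circ$.
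Its transition maps also have the form $w\mapsto\zeta^kw+b$.

Let $\Sigma^*$ be the surface $\Sigma$ equipped with the flat metric $|dw|$.
We have
\begin{equation}\label{eq:bilip}
(1-\delta)\cdot|dz|\le|dw|\le(1+\delta)\cdot|dz|,
\end{equation}
and the two metrics coincide in the $r$-neighborhood of $W$.
Unless stated otherwise, distances are measured in $\Sigma$.

\begin{claim}\label{clm:tiling}
Suppose $\per dw\in\eps\cdot\Lambda$ for some $\eps>0$.
Then $\Sigma^*$ is tiled, side to side, by regular triangles of side $\eps$.
In the $w$-charts their sides have directions $\zeta^k$,
and every point of $W$ is a corner of the tiling.
\end{claim}

\begin{proof}
On each triangle of $\mathcal T$, choose a primitive $w$ that vanishes at one of the corners.
By assumption, its values at all three corners lie in $\eps\cdot\ZZ[\zeta]$.

Consider the transition $w\mapsto\zeta^kw+b$ across a side of $\mathcal T$.
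Looking at an end of this side, we see that it sends a lattice point to a lattice point.
So $b\in\eps\cdot\ZZ[\zeta]$, and the transition preserves the triangular tiling
of the plane with corners $\eps\cdot\ZZ[\zeta]$.

Hence the pullbacks of this tiling agree.
The points of $W$ correspond to lattice points, so no tile contains one of them
except as a corner.
\end{proof}

The triangles in the claim will be called \emph{tiles}, and their corners \emph{sites}.
Join the center of each tile to the midpoints of its sides.
The resulting graph $\Gamma^*$ is the \emph{dual honeycomb}.
It is a simple minimal network on $\Sigma^*$, with one cell around each site.
All its edges have length
\[R=\eps/\sqrt3,\]
which is also the circumradius of a tile.

\section{Honeycomb lemma}

\begin{honeycomb}\label{lem:honeycomb}
For any $r>0$ there is $\eps_0=\eps_0(\Sigma,r)>0$ with the following property.

Suppose $\delta\le\tfrac1{100}$, $\xi$ is an $(r,\delta)$-deformation,
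and the period vector of $dw=e^{i\alpha}\cdot(dz+\xi)$ lies in $\eps\cdot\Lambda$
for some positive $\eps<\eps_0$.
Then there is an orientation-preserving homeomorphism $F\colon\Sigma^*\to\Sigma$
such that $\Gamma=F(\Gamma^*)$ is a simple minimal network on $\Sigma$.

The cells of $\Gamma$ have diameter less than $2\eps$,
and the lengths of its edges lie between $(1-8\delta)\cdot R$ and $(1+8\delta)\cdot R$.
\end{honeycomb}

The point is that $\eps_0$ does not depend on $\xi$,
and that $\delta$ need not be small compared to $\eps$.

\begin{proof}
Multiply all the $z$-charts and the form $\xi$ by $e^{i\alpha}$.
This conjugates the matrix of $\xi$ by a rotation,
so $\xi$ remains an $(r,\delta)$-deformation.
Thus we may assume that $dw=dz+\xi$.

By compactness, there is a positive $\rho<\tfrac r4$ such that the $\rho$-ball around any point $v$
with $\dist(v,W)\ge\tfrac r4$ is a flat Euclidean disc.
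Put $\eps_0=\rho/100$.

\head{The potential.}
Suppose $\dist(v,W)\ge\tfrac r4$.
On the $\rho$-ball around $v$, choose charts $z$ and $w$
with $dw=dz+\xi$ and $z(v)=w(v)=0$.
We say that they are \emph{centered} at $v$.

The function $w-z$ is $\delta$-Lipschitz.
Hence $w$ is injective and its image contains the disc $|w|<\rho/2$.
On this disc $z$ is a function of $w$.
Its differential $(1+\xi)^{-1}$ is symmetric and differs from the identity by at most $2\delta$.
Therefore $z$ is a gradient:
\[z=\nabla\psi(w),\qquad\psi(w)=\tfrac12\cdot|w|^2+h(w),\]
where $h(0)=0$, $\nabla h(0)=0$ and $\|\operatorname{Hess}h\|\le2\delta$.
In particular,
\begin{equation}\label{eq:taylor}
|z-w|\le2\delta\cdot|w|
\quad\text{and}\quad
|h(w)|\le\delta\cdot|w|^2.
\end{equation}

\head{The nodes.}
Let $T$ be a tile with center $o$.
If $\dist(o,W)<\tfrac r4$, put $x_T=o$.

Otherwise take charts centered at $o$.
The corners of $T$ have $w$-coordinates $a_1,a_2,a_3$
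with $|a_j|=R$ and $a_1+a_2+a_3=0$.
Let $g_T$ be the gradient of the affine function of $w$ that agrees with $\psi$ at these corners:
\[g_T=\frac2{3R^2}\cdot\sum_j\psi(a_j)\cdot a_j=\frac2{3R^2}\cdot\sum_jh(a_j)\cdot a_j.\]
By \eqref{eq:taylor}, $|g_T|\le2\delta\cdot R$.
Let $x_T$ be the point with $z$-coordinate $g_T$. Then
\begin{equation}\label{eq:shift}
\dist(x_T,o)\le2\delta\cdot R.
\end{equation}
If $\xi$ vanishes on $T$, then so does $h$, and therefore $x_T=o$.

The same recipe gives the same point $x_T$ in charts centered at any corner of $T$,
whenever such charts are defined.
Indeed, near $T$ these charts have the form
$\tilde z=\zeta^kz+b$ and $\tilde w=\zeta^kw+b'$.
Their potential satisfies
\[d\tilde\psi=\langle\tilde z,d\tilde w\rangle=d\psi+\langle b,d\tilde w\rangle.\]
So the gradient of its interpolant with respect to $\tilde w$ is $\zeta^kg_T+b$,
and this is the $\tilde z$-coordinate of $x_T$.

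\head{The cells.}
Call a site $v$ \emph{near} if $\dist(v,W)<\tfrac r2$, and \emph{far} otherwise.
If $v$ is near, then $\xi$ vanishes on all the tiles at $v$.
We define $F$ to be the identity on the closed cell of $\Gamma^*$ around $v$.

Suppose $v$ is far, and take charts centered at $v$.
Let $T_1,\dots,T_6$ be the tiles at $v$, in counterclockwise order, with indices modulo $6$.
Let $o_j$ be the center of $T_j$, and put
\[w_j=w(o_j),\qquad z_j=z(x_{T_j}).\]
The points $w_j$ are the corners of a regular hexagon with side $R$ and center $0$.
By \eqref{eq:taylor} and \eqref{eq:shift},
\begin{equation}\label{eq:close}
|z_j-w_j|\le4\delta\cdot R.
\end{equation}

The affine interpolants of $\psi$ on $T_j$ and $T_{j+1}$ agree on the common side of these tiles.
Hence the difference $z_{j+1}-z_j$ of their gradients is perpendicular to this side.
The same is true of $w_{j+1}-w_j$.
Together with \eqref{eq:close}, this gives
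\begin{equation}\label{eq:parallel}
z_{j+1}-z_j=\lambda_j\cdot(w_{j+1}-w_j),
\qquad\lambda_j\in\RR,\quad|\lambda_j-1|\le8\delta.
\end{equation}
In particular, $\lambda_j>0$.
So $z_1\dots z_6$ is a convex hexagon with all angles $\tfrac{2\pi}3$.
By \eqref{eq:close}, it contains $0$ in its interior.

Define $F$ on the closed cell around $v$ by sending each triangle $0\,w_jw_{j+1}$
in the $w$-chart linearly to the triangle $0\,z_jz_{j+1}$ in the $z$-chart.
This is an orientation-preserving homeomorphism between the two hexagons.

These definitions agree on common edges of cells.
Indeed, in all cases the edge between the centers of adjacent tiles $T$ and $T'$
is sent affinely to the segment from $x_T$ to $x_{T'}$.
Thus $F\colon\Sigma^*\to\Sigma$ is continuous, and it fixes every site.

\head{Embeddedness.}
By \eqref{eq:parallel}, the image of an edge has the same direction in a $z$-chart
as the edge itself has in the corresponding $w$-chart.
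Also $F$ preserves orientation on every cell.
Hence the two cells at an edge are sent to opposite sides of its image.
Likewise, the three cells at a node are sent to three angles of size $\tfrac{2\pi}3$
that fill a neighborhood of its image without overlap.
Therefore $F$ is a local homeomorphism.
Since $\Sigma$ is closed and connected, $F$ is a covering.

By \eqref{eq:taylor} and \eqref{eq:close}, $F$ moves each point by less than $3R$,
and $3R<\tfrac r4$.
Moreover, $F$ is the identity in the $\tfrac r4$-neighborhood of $W$.
So a point of $W$ has exactly one preimage, and $F$ is a homeomorphism.

Thus $\Gamma=F(\Gamma^*)$ is an embedded connected graph
with geodesic edges that meet in threes at angles $\tfrac{2\pi}3$.
It avoids the sites, and each cell is a disc with exactly one site.
Since all vertices are sites, $\Gamma$ is a simple minimal network.

The edge lengths are given by \eqref{eq:parallel}.
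Each cell lies within distance $(1+4\delta)\cdot R$ of its site,
which gives the bound on the diameter.
\end{proof}

\section{Combinatorial types}

Two networks have the same \emph{combinatorial type}
if an orientation-preserving homeomorphism of the surface takes one to the other.
Allowing all homeomorphisms would change the counts below by a factor of at most $2$.

In this section $\Sigma$ is a convex polyhedron, so $W$ is its set of vertices.
We show that few period vectors can give the same type.

\begin{claim}\label{clm:words}
For any $\ell>0$ there is an integer $k=k(\Sigma,\ell)$ with the following property.
Let $dw$ be as in Section~\ref{sec:tilings}.
Let $\gamma$ be a curve of length at most $\ell$ with ends in $W$ and interior in $\Sigma^\circ$.
Then $\int_\gamma dw$ is a sum of at most $k$ terms of the form $\zeta^j\cdot\int_s dw$,
where $s$ is a side of $\mathcal T'$.
\end{claim}

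\begin{proof}
For each corner $a$ of $\mathcal T'$, define a vector field $\eta_a$ on $\St a\setminus W$ as follows:
on every triangle at $a$ it is the primitive of $dw$ that vanishes at $a$.
These primitives agree on the common sides.

Suppose $x\in\St a\cap\St b$ and $a\ne b$.
Then $x$ lies in a triangle of $\mathcal T'$ with side $ab$,
and in a chart on this triangle
\begin{equation}\label{eq:stars}
\eta_a(x)-\eta_b(x)=\int_{ab}dw.
\end{equation}

The stars form an open cover of $\Sigma$.
Using its Lebesgue number, we can divide $\gamma$ by points $x_0,\dots,x_k$ into $k$ arcs,
so that the $j$-th arc lies in a star $\St a_j$.
Here $k$ depends only on $\Sigma$ and $\ell$.
The ends of $\gamma$ are corners of $\mathcal T'$, so $a_1=x_0$ and $a_k=x_k$.
In a chart continued along $\gamma$, we get
\[\int_\gamma dw
=\sum_{j=1}^k\bigl(\eta_{a_j}(x_j)-\eta_{a_j}(x_{j-1})\bigr)
=\sum_{j=1}^{k-1}\bigl(\eta_{a_j}(x_j)-\eta_{a_{j+1}}(x_j)\bigr).\]
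By \eqref{eq:stars}, each term of the last sum is zero or has the required form.
\end{proof}

\begin{proposition}\label{prop:multiplicity}
There is a constant $M=M(\Sigma)$ with the following property.
Fix $\eps>0$, and consider any collection of forms $dw$ as in Claim~\ref{clm:tiling},
with pairwise distinct period vectors in $\eps\cdot\Lambda$.
Then at most $M$ of their dual honeycombs have the same combinatorial type.
\end{proposition}

\begin{proof}
Fix one form $dw$ in the collection.
Let $d\tilde w$ be another one whose honeycomb has the same type,
and let $\tilde\Sigma^*$ be its tiled surface.

The type of a honeycomb determines how the tiles are glued.
So there is an orientation-preserving isometry $f\colon\tilde\Sigma^*\to\Sigma^*$
that takes tiles to tiles.
It takes vertices to vertices, so $f(W)=W$.
In the charts $\tilde w$ and $w$ it has the form $\tilde w\mapsto\zeta^j\tilde w+b$.
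Hence, for every $s\in S$,
\[\int_s d\tilde w=\zeta^j\cdot\int_{f(s)}dw\quad\text{for some }j.\]

Let $\ell$ be twice the length of the longest side of $\mathcal T$.
By \eqref{eq:bilip}, the curve $f(s)$ has length at most $\ell$ in $\Sigma$.
Let $m$ be the number of sides of $\mathcal T'$.
By Claim~\ref{clm:words}, each period of $d\tilde w$ lies in a set of at most $(6m+1)^k$ numbers,
and this set is determined by $dw$.
So we can take $M=(6m+1)^{k\cdot|S|}$.
\end{proof}

\section{Assembling the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The condition is necessary by Proposition~\ref{prop:necessary}.

Suppose $\Sigma$ is hexagonal, and fix a positive $\delta\le\tfrac1{100}$.
Let $r$ and $U$ be given by Proposition~\ref{prop:deformation},
and let $\eps_0$ be given by the Honeycomb lemma.
By Claim~\ref{clm:lattice}, for all small $\eps$ the set $U$ contains a point
$p\in\eps\cdot\Lambda$.

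By Proposition~\ref{prop:deformation}, $p$ is the period vector of a form
$e^{i\alpha}\cdot(dz+\xi)$, where $\xi$ is an $(r,\delta)$-deformation.
If $\eps<\eps_0$, then the Honeycomb lemma produces a simple minimal network
$\Gamma_p$ on $\Sigma$.
Its cells have diameter less than $2\eps$,
and the ratio of any two edge lengths is at most $\tfrac{1+8\delta}{1-8\delta}$.
Both $\delta$ and $\eps$ can be taken arbitrarily small.
\end{proof}

\begin{proof}[Proof of the Main theorem]
The polyhedron is hexagonal, so existence follows from Theorem~\ref{thm:general}.
To count the networks, run the proof above with $\delta=\tfrac1{100}$.
Given a large $N$, define $\eps$ by
\[N=3\cdot\area\Sigma/\eps^2.\]

The nodes of $\Gamma_p$ correspond to the tiles.
By \eqref{eq:bilip}, their number is
\[\frac{4\cdot\area\Sigma^*}{\sqrt3\cdot\eps^2}\le N.\]

The set $U$ is open and does not depend on $\eps$.
By Claim~\ref{clm:lattice}, for small $\eps$ it contains at least
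$c_1\cdot\eps^{-2(n-2)}$ points of $\eps\cdot\Lambda$, where $c_1=c_1(\Sigma)>0$.
For each of these points $p$, the network $\Gamma_p$ has the type of the corresponding
dual honeycomb.
By Proposition~\ref{prop:multiplicity}, we obtain at least
\[\frac{c_1}M\cdot\eps^{-2(n-2)}=c\cdot N^{n-2}\]
different types.
\end{proof}

\section{Final remarks}

The proof uses that the nodes have degree three.
Any function on the corners of a triangular tile extends to an affine function,
and this fails for square tiles.
In fact, Theorem~\ref{thm:general} has no analog for square grids:
such a grid on a flat torus consists of closed geodesics in two orthogonal directions,
and most flat tori have no such pair.

The atlas chosen at the start can be turned through any angle,
and the correction $\alpha$ in Proposition~\ref{prop:deformation} is arbitrarily small.
So on every hexagonal surface the directions of minimal networks are dense.
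This applies, for example, to the flat metric of any nonzero holomorphic cubic differential
on a closed Riemann surface.
It can be compared with Masur's theorem that a translation surface has closed geodesics
in a dense set of directions \cite{masur}.

\medskip

Our theorems decide when a \emph{simple} minimal network exists.
They say nothing about networks that have several vertices in one cell,
so the following part of Strelkova's problem remains unsolved.

\begin{question}
Suppose that some vertex of a convex polyhedron has curvature that is not a multiple
of $\tfrac\pi3$.
When does the polyhedron carry a minimal network?
\end{question}

\end{document}
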